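# Hypoellipticity from subelliptic multipliers: a short proof by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baracco, Pinton and Zampieri showed that $\Box_b$ and $\Box$ are hypoelliptic when, for a system of cut-offs $\eta$, both $\partial_b\eta$ and $\partial_b\bar\partial_b\eta^2$ are subelliptic multipliers. We give a short proof without weights or twisted estimates. It treats both operators and all degrees together, needs no hypothesis on $\partial_b\bar\partial_b\eta^2$, and loses no derivatives. An independent appendix shows that the conclusion cannot be strengthened when the cut-offs are given at only one point.

## 1. Introduction

Let $\Omega\Subset\mathbb C^n$, $n\ge2$, be a smooth pseudoconvex domain. Local hypoellipticity of the Kohn Laplacian $\Box_b$ and of the $\bar\partial$-Neumann Laplacian $\Box$ follows from subelliptic estimates [KN] or superlogarithmic estimates [K02]. Kohn [K00] showed that subelliptic multipliers [K79] can give hypoellipticity when these estimates fail; see also [BKZ].

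The main theorem of Baracco, Pinton and Zampieri [BPZ, Theorem 2.1] is the following. If, for a system of cut-offs $\eta$ in a neighbourhood of $p\in b\Omega$, both $\partial_b\eta$ and $\partial_b\bar\partial_b\eta^2$ are subelliptic multipliers in positive microlocalization in degrees $1,\dots,n-1$, then $\Box_b$ and $\Box$ are hypoelliptic at $p$.

Their proof starts from the basic estimate with the singular weight $-\log\eta^2+t|z'|^2$. It then uses a separate induction in degree $0$, a passage through the Szegő projections that loses a derivative, and elliptic regularization. For $\Box$ it refers to the technique of [BKZ]. The later papers [BKPZ] and [BFP] treat superlogarithmic multipliers by twisting the Morrey–Kohn–Hörmander formula with a pseudodifferential operator. They also need to control second derivatives of $\eta$. I know of no other proofs.

### Statement

We treat two cases together:

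- the *boundary case*: $D=\bar\partial_b+\bar\partial_b^*$ on $b\Omega$, so that $D^2=\Box_b$;
- the *Neumann case*: $D=\bar\partial+\bar\partial^*$ on $\Omega$, so that $D^2=\Box$. Here neighbourhoods and supports are taken in $\overline\Omega$.

The operator $D$ acts on $L^2$ forms of all degrees $(0,q)$, and its domain is the intersection of the domains of its two summands. Let $\mathsf H$ be the orthogonal projection onto $\ker D$. Let $G$ be the Green or Neumann operator, which inverts $D^2$ on $(\ker D)^\perp$ and vanishes on $\ker D$.

The characteristic set of $\bar\partial_b$ has two halves $\Sigma^\pm$, where $\Sigma^+$ carries the singularities of boundary values of holomorphic functions. Let $\Psi^+$ be a scalar pseudodifferential operator of order $0$ with symbol $1$ near $\Sigma^+$ and $0$ near $\Sigma^-$. The hypothesis of [BPZ] on $\partial_b\eta$ says that, for some $\epsilon\in(0,1]$,
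$$
\|\partial_b\eta\lrcorner\,\Psi^+w\|_{H^\epsilon}\le C\big(\|\bar\partial_bw\|+\|\bar\partial_b^*w\|+\|w\|\big)\tag{1}
$$
for all smooth forms $w$ on $b\Omega$, or equivalently for those supported near $\operatorname{supp}\eta$. In degree $0$ this is trivial. The condition does not depend on the choice of $\Psi^+$, because $\bar\partial_b+\bar\partial_b^*$ is elliptic off $\Sigma^\pm$. The variant with $\Psi^+w$ on the right implies (1).

Call $p\in b\Omega$ **good** if there are real functions $\eta\in C^\infty(b\Omega)$ with arbitrarily small support that satisfy $\eta(p)\neq0$ and (1). The exponent $\epsilon$ may depend on $\eta$.

**Theorem 1.** *Let $p$ be good and let $s\ge1$ be an integer.*

*(a) Let $u$ be a $(0,q)$-form defined near $p$. In the boundary case, let $1\le q\le n-2$ and let $u$ be any distribution. In the Neumann case, let $1\le q\le n$ and assume the boundary conditions: $\chi u,\ \chi Du\in\operatorname{Dom}D$ for a cut-off $\chi$ equal to $1$ near $p$. If $D^2u$ is in $H^s$ near $p$, then so is $u$.*

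*(b) For every cut-off $\zeta'$ equal to $1$ near $p$, there is a cut-off $\zeta$ equal to $1$ near $p$ such that, in all degrees,*
$$
\|\zeta Tf\|_{H^s}\le C\big(\|\zeta'f\|_{H^s}+\|f\|\big),\qquad T=G,\ DG,\ \mathsf H,
$$
*for all $f\in L^2$ with $\zeta'f\in H^s$.*

In the degrees excluded from (a), $\ker D$ is infinite-dimensional. There, as in [BPZ], hypoellipticity concerns $u\perp\ker D$, and (b) applies because $u=GD^2u$.

Say that a form is *smooth at $p$* if, for every $k$, it is $C^k$ on some neighbourhood of $p$. Sobolev's lemma and interior ellipticity give the theorem of [BPZ]:

**Corollary 2.** *Let $u$ be as in (a), or let $u\in\operatorname{Dom}D^2$ be of any degree and orthogonal to $\ker D$.*

*(i) If all boundary points near $p$ are good and $D^2u$ is $C^\infty$ in a neighbourhood of $p$, then $u$ is $C^\infty$ in a neighbourhood of $p$.*

*(ii) If $p$ is good and $D^2u$ is smooth at $p$, then $u$ is smooth at $p$.*

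The phrase "system of cut-offs in a neighbourhood" is not defined in [BPZ], so we cover both meanings. If the system localizes at each point of the neighbourhood, (i) applies. If it only shrinks to $p$, (ii) applies. In the second case the neighbourhood may depend on the number of derivatives. The same happens in the proof in [BPZ], where $\operatorname{supp}\eta$ shrinks as $t$ grows with $s$. The appendix shows that this dependence is unavoidable: with cut-offs at $p$ only, the conclusion of (i) can fail for $\Box$, even under both multiplier hypotheses.

### What is new

The main novelty is the proof. It also removes the hypothesis on $\partial_b\bar\partial_b\eta^2$, and the loss of one derivative for $G$ and $\mathsf H$.

The idea is as follows. We have $[D,\eta]=A^*-A$, where $A$ is contraction with the gradient of $\eta$. If $D$ were invertible, then
$$
[\eta,D^{-1}]=(D^{-1}A^*)D^{-1}-D^{-1}(AD^{-1}).
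$$
A multiplier estimate says that $AD^{-1}$ gains $\epsilon$ derivatives. Hence so does its adjoint $D^{-1}A^*$, and so does the commutator. This replaces the twisted estimate.

The use of the Hodge star below comes from [K02] and [BPZ]. The elliptic estimates for the normal and negative parts of a form are standard (compare [K02], [BFP]), and we include their proofs. Our choice of coordinates is a one-point analogue of the approximately commuting vector fields of Boas and Straube [BS2].

## 2. Standard facts and notation

Write $\|w\|_D=\|Dw\|+\|w\|$. Besides the basic pseudodifferential calculus, we use two classical facts, due to Morrey, Kohn, Hörmander, Shaw and Boas–Shaw; see [CS, Chapters 4 and 9].

**(F1)** $D$ is self-adjoint and has closed range. Its kernel is zero in the degrees listed in Theorem 1(a). The smooth forms in $\operatorname{Dom}D$ are dense for $\|\cdot\|_D$; in the Neumann case these are the smooth forms whose normal part vanishes on $b\Omega$. Also $\|Dw\|^2=\|\bar\partial w\|^2+\|\bar\partial^*w\|^2$, and likewise for $\bar\partial_b$.

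**(F2)** In the Neumann case, the $\bar z$-derivatives of the coefficients of a smooth $w\in\operatorname{Dom}D$ have $L^2$ norm at most $C\|w\|_D$.

**Frames.** Put $d=2n-1$. Let $y$ be the signed distance to $b\Omega$, negative in $\Omega$. Take coordinates $x\in\mathbb R^d$ on $b\Omega$ centred at $p$, and extend them to be constant along normals. Choose an orthonormal frame $X_1,\dots,X_d,\partial_y$ such that
$$
\sqrt2\,\bar L_j=X_{2j-1}+iX_{2j}\quad(j<n),\qquad \sqrt2\,\bar L_n=\partial_y+iX_d
$$
are $(0,1)$ vector fields. Write forms in the dual coframe $\bar\omega_j$. Then the operators $e_j=\bar\omega_j\wedge$ are constant matrices, and
$$
D=\sum_j(e_j\bar L_j-e_j^*L_j)+\text{order }0.\tag{2}
$$
In the Neumann case the sum is over $j\le n$, and the coefficient of $\partial_y$ is constant and invertible. In the boundary case the sum is over $j<n$, and $y=0$.

**Coordinates.** Write $X_j=\sum_l a_j^l\partial_l$, where $\partial_l=\partial/\partial x_l$. We may assume that
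$$
a_j^l=\delta_j^l\quad\text{and}\quad\partial_ka_j^l+\partial_la_j^k=0\qquad\text{at }p.\tag{3}
$$
Indeed, a linear change gives the first condition. Then put $c_{jkl}=(\partial_ka_j^l+\partial_la_j^k)(p)$ and replace $x_l$ by
$$
x_l-\tfrac14\sum_{j,k}(c_{jkl}+c_{kjl}-c_{ljk})x_jx_k .
$$

Fix a small product neighbourhood $U$ of $p$. Extend the $a_j^l$ outside $U$ so that they stay uniformly close to $\delta_j^l$ and are constant off a compact set.

**Operators.** All pseudodifferential operators act in $x$ only, on the coefficients of forms. Let $\Lambda$ have symbol $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and put $\|w\|_t=\|\Lambda^tw\|$. By (2) and density, scalar operators of order $\le0$, cut off to $U$, preserve $\operatorname{Dom}D$.

We take for $\Psi^\pm$ the Fourier multipliers $\frac12\pm\kappa(\xi_d/\langle\xi\rangle)$, where $\kappa$ is real, smooth, odd and equal to $\frac12$ on $[\frac12,\infty)$. Thus $\Psi^++\Psi^-=1$, and complex conjugation exchanges $\Psi^+$ and $\Psi^-$.

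## 3. The commutator with a cut-off

Let $\eta$ satisfy (1) and have compact support in $U\cap b\Omega$. In the Neumann case, extend it as $\eta(x)\theta(y)$, where $\theta$ is a real cut-off of small support with $\theta(0)=1$. By (2),
$$
[D,\eta]=A^*-A,\qquad A=\sum_j(L_j\eta)\,e_j^* .
$$

**Lemma 3.** *Modulo an operator of order $-1$, we have $[D,\eta]=B^*-B$, where $B$ has order $0$ and*
$$
\|Bw\|_\epsilon\lesssim\|w\|_D\qquad\text{for all }w\in\operatorname{Dom}D\text{ compactly supported in }U.\tag{4}
$$

*Proof.* By density we may assume that $w$ is smooth.

*Boundary case.* Take $B=A\Psi^+-A^*\Psi^-$. Then $B^*-B$ and $A^*-A$ have the same principal symbol. The term $A\Psi^+$ satisfies (4) by hypothesis.

For the other term use the antilinear Hodge star $\star(f\bar\omega_I)=\pm\bar f\,\bar\omega_{I^c}$. Up to signs depending only on the degree, it exchanges $e_j$ and $e_j^*$. It therefore exchanges $A^*\Psi^-$ with $A\Psi^+$, and $\bar\partial_b$ with $\bar\partial_b^*$ modulo order $0$. Hence
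$$
\|A^*\Psi^-w\|_\epsilon\lesssim\|A\Psi^+{\star w}\|_\epsilon\lesssim\|{\star w}\|_D\lesssim\|w\|_D .
$$

*Neumann case.* Take $B=A$. Write $w=w'+w''$, where the normal part $w''$ collects the terms containing $\bar\omega_n$. We first check the elliptic estimates
$$
\|w''\|_{H^1}+\|yw\|_{H^1}+\|\Psi^-w\|_1\lesssim\|w\|_D.\tag{5}
$$
If $f=w''$ or $f=yw$, then $f$ vanishes on $b\Omega$. As a differential operator, $D^2$ is a constant multiple of the Euclidean Laplacian $\Delta$. So $\|f\|_{H^1}\lesssim\|\Delta f\|_{H^{-1}}\lesssim\|w\|_D$.

Next let $f$ be a coefficient of $\Psi^-w$. Freeze the $\sqrt2\,\bar L_j$ at $p$ and take the Fourier transform in $x$. Those with $j<n$ control $|\xi'|\hat f$, where $\xi'=(\xi_1,\dots,\xi_{d-1})$. The last one becomes $\partial_y-\xi_d$, and for $\xi_d\le0$,
$$
\int_{-\infty}^0|(\partial_y-\xi_d)\hat f|^2dy=\int_{-\infty}^0\big(|\partial_y\hat f|^2+\xi_d^2|\hat f|^2\big)dy-\xi_d|\hat f(\xi,0)|^2\ge\xi_d^2\int_{-\infty}^0|\hat f|^2dy .
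$$
Since $\xi_d\le\langle\xi\rangle/2$ on $\operatorname{supp}\hat f$, we get $\|f\|_1\lesssim\sum_j\|\bar L_jf\|+\|f\|$ for the frozen fields. The true fields differ from them by small tangential fields, so they satisfy the same estimate. As $[\bar L_j,\Psi^-]$ is bounded, (F2) completes the proof of (5).

Now let $D_b$ and $A_b$ be the operators of the boundary case, acting on each slice $w'(\cdot,y)$. By (2), $D_bw'$ differs from $(Dw)'$ by terms bounded by $|\nabla w''|+|y\nabla_xw|+|w|$. Apply (1) on each slice, square, and integrate in $y$. With (5), this gives $\|A_b\Psi^+w'\|_\epsilon\lesssim\|w\|_D$. Finally,
$$
Aw=\theta A_b\Psi^+w'+\theta A_b\Psi^-w'+(A-\theta A_b)w'+Aw''.
$$
The third term is a smooth matrix times $yw'$, so (5) controls the last three terms. ∎

From now on we consider operators
$$
P=D+E\quad\text{invertible on }L^2,\qquad \|E\|\le M,\quad\|P^{-1}\|\le M,\tag{6}
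$$
where $E$ multiplies the forms of each degree by a complex constant. All constants below are uniform in such $P$.

Put $V=\{\eta\ne0\}$. We use cut-offs $\zeta=F(\eta)$, with $F$ real, smooth and zero near $0$. They belong to $C_c^\infty(V)$ and can be chosen equal to $1$ on any given compact subset of $V$.

**Lemma 4.** *For such $\zeta$, and for $v\in\operatorname{Dom}D$ compactly supported in $V$,*
$$
\|\zeta v\|\le M\|\zeta Pv\|+C\big(\|Dv\|_{-\epsilon}+\|v\|_{-\epsilon}\big).
$$

*Proof.* We have $[P,\zeta]=F'(\eta)[D,\eta]$. After replacing $B$ by $F'(\eta)B$, we thus have $[P,\zeta]=B^*-B$ modulo order $-1$, and (4) still holds.

Let $\chi\in C_c^\infty(U)$ equal $1$ near $\operatorname{supp}\eta$. Apply (4) to $\chi\Lambda^{-\epsilon}v$ and commute $\chi\Lambda^{-\epsilon}$ past $B$ and $D$. This gives
$$
\|Bv\|\lesssim\|Dv\|_{-\epsilon}+\|v\|_{-\epsilon}.
$$
Now solve $P^*w=\zeta v$. Then $\|w\|\le M\|\zeta v\|$, and (4) gives $\|B\chi w\|_\epsilon\lesssim\|w\|_D\lesssim\|\zeta v\|$. Moreover,
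$$
\begin{aligned}
\|\zeta v\|^2&=(P\zeta v,w)=(\zeta Pv,w)+([P,\zeta]v,\chi w)\\
&\le\|\zeta Pv\|\,\|w\|+C\big(\|v\|_{-\epsilon}\|B\chi w\|_\epsilon+\|Bv\|\,\|w\|+\|v\|_{-1}\|w\|\big).
\end{aligned}
$$
Insert the preceding bounds and divide by $\|\zeta v\|$. ∎

## 4. Proof of the theorem

**Proposition 5.** *Let $p$ be good. Fix $M$ and integers $s\ge1$, $m\ge0$. Then $p$ has arbitrarily small neighbourhoods $V$ with the following property for every $P$ as in (6).*

*In the boundary case let $u\in H^{-m}_{\rm loc}(V)$. In the Neumann case let $\chi u\in\operatorname{Dom}D$ for all $\chi\in C_c^\infty(V)$. If $Pu\in H^s_{\rm loc}(V)$, then $u\in H^s_{\rm loc}(V)$. Moreover, for each $\zeta\in C_c^\infty(V)$ there are $\tilde\zeta\in C_c^\infty(V)$ and $C$, independent of $u$ and $P$, such that*
$$
\|\zeta u\|_{H^s}\le C\big(\|\tilde\zeta Pu\|_{H^s}+\|\tilde\zeta u\|_{-m}\big).
$$

*Proof.* Put $N=s+m+1$. Take $\eta$ and $V$ as in Section 3, with $V$ within distance $r$ of $p$. The number $r$ will depend only on $N$, $M$ and the chart.

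Let $\zeta=F(\eta)$. Choose $\zeta',\zeta''\in C_c^\infty(V)$ with $\zeta'=1$ near $\operatorname{supp}\zeta$ and $\zeta''=1$ near $\operatorname{supp}\zeta'$. We claim that, for $-m\le t\le s$,
$$
\|\zeta u\|_t\le CK,\qquad K:=\|\zeta''Pu\|_t+\|\zeta''u\|_{t-\epsilon},\tag{7}
$$
whenever $K$ is finite.

For $0<\delta\le1$ let $S=\Lambda^t(1+\delta\Lambda)^{-N}$. Its symbol $\sigma$ has order $t$ uniformly in $\delta$, and no constant below depends on $\delta$. Put $g=\zeta'u$ and $v=\zeta'Sg$. For fixed $\delta$ the order of $S$ is at most $-m-1$, so $v\in\operatorname{Dom}D$ and $\|S\zeta u\|<\infty$.

Since $\|g\|_{t-\epsilon}+\|Dg\|_{t-\epsilon}\lesssim K$, we have $\|v\|_{-\epsilon}+\|Dv\|_{-\epsilon}\lesssim K$. Also
$$
\zeta v=S\zeta u+[\zeta,S]g,\qquad \zeta Pv=S\zeta Pu+[\zeta,S]Pg+\zeta[P,S]g,
$$
and $[\zeta,S]$ has order $t-1$. Lemma 4 therefore gives
$$
\|S\zeta u\|\le M\|\zeta[P,S]g\|+CK.\tag{8}
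$$

By (2), modulo order $t-1$, $[P,S]$ is a combination of the $[S,X_j]$ with constant matrix coefficients. Again modulo order $t-1$,
$$
[S,X_j]=\sum_{k,l}(\partial_ka_j^l)\,T_{kl},\qquad\text{where }T_{kl}\text{ has symbol }\xi_l\,\partial\sigma/\partial\xi_k .
$$
These symbols are bounded by $2N\sigma$. They are symmetric in $k,l$ because $\sigma$ is radial. So only $\partial_ka_j^l+\partial_la_j^k$ enters the sum, and by (3) this is $O(r)$ on $V$. Commuting $\zeta$ past $T_{kl}$, we obtain
$$
\|\zeta[P,S]g\|\le C_0Nr\,\|S\zeta u\|+CK,
$$
where $C_0$ depends only on the chart. Fix $r$ with $C_0NMr\le\frac12$. Then (8) gives $\|S\zeta u\|\le CK$, and letting $\delta\to0$ proves (7).

Starting from order $-m$, finitely many applications of (7) prove the proposition with the norm $\|\cdot\|_s$ on the left. This finishes the boundary case.

In the Neumann case, (2) expresses $\partial_yu$ in terms of $Pu$, $u$ and $\nabla_xu$. Differentiating this identity bounds the remaining derivatives of order at most $s$, by induction on the number of $y$-derivatives. ∎

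**Proof of Theorem 1(a).** Let $\Pi$ be the projection onto the degrees other than $q$, and put $P=D-i\Pi$. For $w\in\operatorname{Dom}D$, (F1) gives
$$
\|w\|\lesssim\|Dw\|+\|\Pi w\|\lesssim\|Pw\|+\|\Pi w\|,\qquad \|\Pi w\|^2=|\operatorname{Im}(Pw,w)|\le\|Pw\|\,\|w\|.
$$
Hence $\|w\|\lesssim\|Pw\|$. The same holds for $P^*$, so $P$ is invertible. Near $p$,
$$
P(u-iDu)=-iD^2u .
$$
Every distribution is locally in some $H^{-m}$. So Proposition 5 shows that $u-iDu$ is in $H^s$ near $p$. Its component of degree $q$ is $u$. ∎

**Proof of Theorem 1(b).** By (F1) there is $c\in(0,1)$ such that $D$ has no nonzero spectrum in $(-2c,2c)$. For $|z|=c$, the operators $P=D-z$ satisfy (6) with $M=1/c$. Proposition 5, with $m=0$ and $V\subset\{\zeta'=1\}$, gives
$$
\|\zeta(D-z)^{-1}f\|_{H^s}\le C\big(\|\zeta'f\|_{H^s}+\|f\|\big)
$$
uniformly on this circle. By the spectral theorem,
$$
\frac1{2\pi i}\oint_{|z|=c}z^{-k}(D-z)^{-1}\,dz
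$$
equals $-\mathsf H$, $DG$ and $G$ for $k=0,1,2$ respectively. Integrating the estimate proves (b). ∎

## Appendix. Cut-offs at one point do not give a fixed neighbourhood

This appendix is not used above, and its notation is independent. It shows that the hypothesis of Corollary 2(ii) does not imply the conclusion of (i), even if the Levi form hypothesis of [BPZ] is added.

**Proposition 6.** *There is a smooth bounded pseudoconvex domain $\Omega\subset\mathbb C^2$ with $0\in b\Omega$ such that:*

1. *for a fundamental system of cut-offs $\eta$ at $0$, both $\partial_b\eta$ and $\partial_b\bar\partial_b\eta^2$ are subelliptic multipliers in positive microlocalization;*
2. *for some $(0,1)$-form $f\in C^\infty(\overline\Omega)$, the form $Gf$ is not $C^\infty$ on any neighbourhood of $0$ in $\overline\Omega$.*

We let pieces of worm domains accumulate at $0$, separated by strictly pseudoconvex shells.

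**Step 0: the worm.** Let $\phi\ge0$ be smooth, even and convex, and vanish exactly on a compact interval of positive length. The worm
$$
\mathcal W=\{|z_1-e^{i\log|z_2|^2}|^2<1-\phi(\log|z_2|^2)\}
$$
is smooth and pseudoconvex. It is strictly pseudoconvex off the annulus $\mathcal A=b\mathcal W\cap\{z_1=0\}$.

Christ proved that its Neumann operator fails to preserve $C^\infty(\overline{\mathcal W})$ in each Fourier mode of the rotations $R_\theta(z)=(z_1,e^{i\theta}z_2)$. See [Ch, §2, Proposition 1 and the preceding paragraph], which rests on [Ba]. So there is a smooth $(0,1)$-form $\alpha$ with $R_\theta^*\alpha=e^{-i\theta}\alpha$ for which $v=G\alpha$ is not smooth. By [KN], $v$ is smooth off $\mathcal A$.

In top degree $G$ solves a Dirichlet problem. Hence $\bar\partial v=G\bar\partial\alpha$ is smooth, and so is $\bar\partial\bar\partial^*v=\alpha-\bar\partial^*\bar\partial v$.

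However, $\bar\partial^*v$ is not smooth. To see this we argue as in [BS1]. Kohn's Neumann operator $G_t$ for the weight $e^{-t|z|^2}$ preserves $H^s$ when $t$ is large [K73]. If $\bar\partial^*v$ were smooth, then
$$
v'=e^{-t|z|^2}G_t\bar\partial\big(e^{t|z|^2}\bar\partial^*v\big)
$$
would lie in $H^s$ and satisfy $\bar\partial^*v'=\bar\partial^*v$. Then $v-v'=\bar\partial^*G\bar\partial(v-v')\in H^s$. Thus $v\in H^s$ for all $s$, a contradiction.

**Step 1: polynomially convex circles.** Use coordinates $(z,w)$ on $\mathbb C^2$. Let $h_0$ be a smooth subharmonic function on $\mathbb C$ equal to $\log|z^2-1|$ where $|z^2-1|>\frac12$. For $j\ge1$ put
$$
Z_j=100(2^jz-1),\qquad\Delta_j=\{|Z_j|\le2\}.
$$
Let $h=\sum_j\epsilon_jh_0(Z_j)-\text{const}$, normalized by $h(0)=0$, with $\epsilon_j>0$ so small that the series converges in $C^\infty(\mathbb C)$.

On $\{|Z_j|<4\}$ we have $h=\epsilon_jh_0(Z_j)+\operatorname{Re}F_j$, with $F_j$ holomorphic and real at the centre. Put $W_j=(w-F_j(z))/\epsilon_j$ and
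$$
\gamma_j=\{(z,w):\ z\in\Delta_j,\ \ Z_j^2=1+e^{W_j},\ \ W_j\in[-i\pi,i\pi]\}.
$$
If all the $\epsilon_k$ are small enough, the Borel–Carathéodory inequality gives $\gamma_j\subset Q_j:=\{|Z_j|<2,\ |w|<2^{-j}/10\}$.

The set $\gamma_j$ is polynomially convex, since a segment is polynomially convex and $F_j$ is a uniform limit of polynomials on $\Delta_j$. It is also a real-analytic simple closed curve. Indeed, the smooth complex curve $Z^2=1+e^W$ is a double cover of the $W$-plane, and $\gamma_j$ lies over a segment joining two consecutive branch points.

Complexify a parametrization of $\gamma_j$ by the unit circle, and put $\omega=\operatorname{Log}\big(e^{W_j}/(Z_j^2-1)\big)$. This gives holomorphic coordinates $(\sigma,\omega)$ on a neighbourhood $U_j\subset Q_j$ of $\gamma_j$, in which
$$
\gamma_j=\{|\sigma|=1,\ \omega=0\},\qquad h-\operatorname{Re}w=-\epsilon_j\operatorname{Re}\omega .
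$$

Choose compact polynomially convex neighbourhoods $K_j\subset U_j$ of $\gamma_j$. By Runge's theorem, the indicator function of each $\Delta_j$ is a uniform limit of polynomials on the polynomially convex set $\{0\}\cup\bigcup_k\Delta_k$. It follows that $K=\{0\}\cup\bigcup_jK_j$ is polynomially convex. So there is a smooth plurisubharmonic $g\ge0$ that vanishes exactly on $K$ and is strictly plurisubharmonic off $K$ [St, Theorem 1.3.8]. Start with
$$
\rho=h-\operatorname{Re}w+g .
$$

**Step 2: inserting the worms.** We modify $\rho$ twice in each $U_j$. Write $2\log\sigma=x+iy$, with $y$ defined locally. The function $\psi=|\omega|^2+x^2$ is strictly plurisubharmonic. Choose $b>0$ so that $\{\psi\le3b\}$ is a compact subset of $K_j$. Let $\lambda\ge0$ be smooth and convex with zero set $(-\infty,b]$.

First add $\epsilon_j\delta\chi\lambda(\psi)$, where $\chi\in C_c^\infty(U_j)$ equals $1$ near $K_j$. For small $\delta>0$ the result is strictly plurisubharmonic on $U_j\setminus\{\psi\le b\}$.

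Next let $\varphi\ge0$ be smooth, even and convex with zero set $[-a,a]$, where $0<a<\sqrt b$. Let $\chi'\in C_c^\infty(\{\psi<3b\})$ equal $1$ on $\{\psi\le2b\}$. With $\tau=1/m$ for a large integer $m$, add
$$
\epsilon_j\chi'\Big[\operatorname{Re}(\omega-\omega e^{-i\tau x})+\tfrac\tau2\big(|\omega|^2+\varphi(x)\big)\Big].
$$
This term tends to $0$ in $C^\infty$ as $m\to\infty$, so $\rho$ stays strictly plurisubharmonic where $\psi\ge2b$. Where $\psi<2b$,
$$
e^{\tau y}\rho/\epsilon_j=-\operatorname{Re}\big(\omega e^{-i\tau(x+iy)}\big)+\tfrac\tau2\big|\omega e^{-i\tau(x+iy)/2}\big|^2+\tfrac\tau2e^{\tau y}\varphi(x)+\delta e^{\tau y}\lambda(\psi).
$$
The first three terms are plurisubharmonic. So is the last for small $\tau$: its complex Hessian is at least $\delta e^{\tau y}\lambda'(\psi)(c-C\tau)$ times the identity, with $c>0$. Thus $\{\rho<0\}$ is pseudoconvex along its boundary there too.

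Choose $\delta$ and then $m$ so that the total change in $U_j$ has $C^j$ norm at most $2^{-j}$. Then $\rho$ is smooth, $\rho(0)=0$ and $d\rho(0)\ne0$.

The spheres of radius $\frac32\,2^{-j}$ about $0$ miss every $\overline{Q_k}$, so $\rho$ is strictly plurisubharmonic near them. Intersect $\{\rho<0\}$ with the ball bounded by one small such sphere, and round the corner with a regularized maximum. This defines $\Omega$.

Take radial cut-offs $\eta$ with $d\eta$ supported near the smaller spheres. There $b\Omega$ is strictly pseudoconvex, so the positive microlocal $\frac12$-estimate holds for $(0,1)$-forms. This proves assertion 1.

**Step 3: a singular solution.** Fix a large $j$, and let $\mathcal W$ be the worm with $\phi(t)=\tau^2\varphi(mt)$. The map $\pi$ given by $(\sigma,\omega)=(z_2^m,mz_1)$ is an $m$-fold covering of $\{\psi<b\}$ by a neighbourhood $O$ of $\mathcal A$. On $O$,
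$$
(2\tau/\epsilon_j)\,\rho\circ\pi=|z_1-e^{i\log|z_2|^2}|^2-1+\phi(\log|z_2|^2),
$$
so $\pi^{-1}(\Omega)=\mathcal W\cap O$.

Let $\beta\in C_c^\infty(O)$ be rotation invariant and equal to $1$ near $\mathcal A$, and put $\tilde u=\bar\partial^*(\beta v)$. By Step 0, $\bar\partial\tilde u$ is smooth, $\tilde u$ is not, and $z_2\tilde u$ is rotation invariant.

Let $J$ be the Jacobian determinant of $\pi$ as a map into $(z,w)$-space. Then $\tilde u/J$ is invariant under the deck transformations. So $\tilde u=J\cdot(u_j\circ\pi)$ for some $u_j\in L^2(\Omega)$ supported in $U_j$. Again $\bar\partial u_j$ is smooth on $\overline\Omega$ and $u_j$ is not. For every holomorphic $\Phi\in L^2(\Omega)$,
$$
m\,(u_j,\Phi)_\Omega=\big(\bar\partial^*(\beta v),\,J\cdot(\Phi\circ\pi)\big)_{\mathcal W\cap O}=0 .
$$

Finally let $u=\sum_jc_ju_j$, with $c_j>0$ so small that the series converges in $L^2$ and $f=\bar\partial u\in C^\infty(\overline\Omega)$. Since $u$ is orthogonal to the holomorphic functions, $u=\bar\partial^*Gf$. The supports of the $u_j$ are disjoint and tend to $0$. Hence $u$, and therefore $Gf$, is not smooth on any neighbourhood of $0$. ∎

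## References

[Ba] D. Barrett, Behavior of the Bergman projection on the Diederich–Fornæss worm, *Acta Math.* 168 (1992), 1–10.

[BFP] L. Baracco, M. Fassina, S. Pinton, The Kohn–Hörmander–Morrey formula twisted by a pseudodifferential operator, arXiv:1412.3640.

[BKPZ] L. Baracco, T. V. Khanh, S. Pinton, G. Zampieri, Local regularity of the Green operator in a CR manifold of general "type", arXiv:1405.7010.

[BKZ] L. Baracco, T. V. Khanh, G. Zampieri, Hypoellipticity of the $\bar\partial$-Neumann problem at a point of infinite type, *Asian J. Math.* 18 (2014), 623–632.

[BPZ] L. Baracco, S. Pinton, G. Zampieri, Hypoellipticity of the $\bar\partial$-Neumann problem by means of subelliptic multipliers, arXiv:1401.2210.

[BS1] H. Boas, E. Straube, Equivalence of regularity for the Bergman projection and the $\bar\partial$-Neumann operator, *Manuscripta Math.* 67 (1990), 25–33.

[BS2] H. Boas, E. Straube, Sobolev estimates for the $\bar\partial$-Neumann operator on domains in $\mathbb C^n$ admitting a defining function that is plurisubharmonic on the boundary, *Math. Z.* 206 (1991), 81–88.

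[Ch] M. Christ, Global $C^\infty$ irregularity of the $\bar\partial$-Neumann problem for worm domains, *J. Amer. Math. Soc.* 9 (1996), 1171–1185; arXiv:math/9511203.

[CS] S.-C. Chen, M.-C. Shaw, *Partial Differential Equations in Several Complex Variables*, AMS/IP Studies in Advanced Mathematics 19, 2001.

[K73] J. J. Kohn, Global regularity for $\bar\partial$ on weakly pseudo-convex manifolds, *Trans. Amer. Math. Soc.* 181 (1973), 273–292.

[K79] J. J. Kohn, Subellipticity of the $\bar\partial$-Neumann problem on pseudo-convex domains: sufficient conditions, *Acta Math.* 142 (1979), 79–122.

[K00] J. J. Kohn, Hypoellipticity at points of infinite type, *Contemp. Math.* 251 (2000), 393–398.

[K02] J. J. Kohn, Superlogarithmic estimates on pseudoconvex domains and CR manifolds, *Ann. of Math.* 156 (2002), 213–248.

[KN] J. J. Kohn, L. Nirenberg, Non-coercive boundary value problems, *Comm. Pure Appl. Math.* 18 (1965), 443–492.

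[St] E. L. Stout, *Polynomial Convexity*, Progress in Mathematics 261, Birkhäuser, 2007.
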